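\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{Exact Phase Space Reduction and the Right Tail of Velocity Differences
at Finite Separation in (1+1)-Dimensional Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the right tail of the probability distribution function (pdf) of the velocity
difference $\zeta$ across a finite distance $\rho$ in stationary inviscid Burgers turbulence,
for a smooth periodic force correlator $D$. No truncation or closure is used. The motion of a
pair of fluid particles is mapped exactly to a Bessel process, and the rest of the flow is
controlled through the variational principle. We prove that
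$P(\zeta)\sim\mathcal{C}\,\zeta\,U^{-2}\exp(-\zeta^3/2U^3)$, where
$U^3=\frac92\int_0^\rho[D(0)-D(r)]dr$ and $\mathcal{C}$ is positive and independent of $\rho$.
This law holds for all separations below a critical length $\rho_c$, which is defined by a
deterministic variational problem and is at least of the order of the forcing scale. For
$\rho>\rho_c$ we prove that it fails: shocks absorb the particles that carry the instanton, and
the pdf is smaller by a factor exponential in $\zeta^3$.
\end{abstract}
\maketitle

\section{Introduction}

A randomly stirred Burgers fluid consists of smooth ramps separated by shocks. The two kinds of
structure leave very different marks on the statistics of the velocity difference
$\zeta=u(x+\rho)-u(x)$. Shocks produce a broad left tail. A large positive $\zeta$, in contrast,
has to be built by the force against the tendency of a ramp to flatten, and is very rare. For
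this reason the right tail has served as a standard test of non-perturbative methods in
turbulence.

At separations much smaller than the forcing scale $L$, the leading behaviour
$\ln P\propto-(\zeta/\rho)^3$ was found by Polyakov \cite{polyakov} and, from an instanton, by
Gurarie and Migdal \cite{gura}. Boldyrev extended it to pure power law correlators
\cite{boldyrev}. The power $\zeta^c$ that multiplies the exponential is more delicate. Polyakov's
closure gives $c=1/2$, and a Langevin model for the slope gives $c=0$ \cite{bouchaud}. Moriconi
and Dias \cite{md} integrated the fluctuations around the instanton in a phase space truncated to
three Taylor coefficients of the velocity. They obtained $c=224/45$, and left open how this value
depends on the truncation and on the correlator. For the velocity gradient, Gotoh and Kraichnan
\cite{gotoh} found $c=1$. E and Vanden Eijnden \cite{eve} derived the same value without closure,
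from a master equation for piecewise smooth solutions, and related the gradient pdf to that of
$\zeta$ in the limit $\rho\to0$. To our knowledge this is the sharpest result available. Later
computations of instanton prefactors \cite{apol,schorlepp} concern gradients at finite viscosity.
These works do not determine the tail at a fixed separation. There the quadratic approximation of
the correlator changes even the coefficient of $\zeta^3$, and one must decide whether shocks can
be neglected at all.

We solve this problem here for the stationary inviscid equation on a circle. With
\be
U(\rho)^3=\frac92\int_0^\rho[D(0)-D(r)]\,dr ,\qquad \xi=\frac{\zeta}{U(\rho)} , \label{U}
\ee
we prove that $U P(\zeta)$ is asymptotic to $\mathcal{C}\,\xi\,e^{-\xi^3/2}$, with one positive
constant $\mathcal{C}$ for all $\rho$ below a critical separation $\rho_c$, and that it is
exponentially smaller above $\rho_c$. The known gradient law follows as the limiting case
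$\rho\to0$. The function $\xi e^{-\xi^3/2}/U$ solves Polyakov's equation with the anomaly omitted,
so the result also says exactly when this omission is legitimate in the far tail.

In sec.~II we reduce the pdf to an average over a Bessel bridge and bound that average uniformly.
Sec.~III deals with absorption by shocks, identifies $\rho_c$ and arrives at the precise
statements, eqs.~(\ref{main}) and (\ref{above}). Their scope is discussed in sec.~IV.

\section{Phase space reduction in the Lagrangian formalism}

We consider the entropy (vanishing viscosity) solution of
\be
\partial_tu+u\,\partial_xu=f
\ee
on a circle of length $\Lambda$, regarded as a periodic function on the line. The force is
gaussian, with zero mean and
\be
\langle f(x,t)f(x',t')\rangle=D(x-x')\,\delta(t-t'),\qquad D(x)=\sum_{k>0}D_k\cos kx ,
\ee
where $k$ runs over the multiples of $k_1=2\pi/\Lambda$. We assume that $D$ is infinitely
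differentiable and that $D_{k_1},D_{2k_1}>0$. This covers the periodization of the correlator
$D_0e^{-x^2/L^2}$ of ref.~\cite{md}, for any $\Lambda$. Its $k=0$ mode accelerates the fluid as a
whole and may be dropped.

Two known facts about this equation will be used.

i) There is a unique stationary solution of zero spatial mean. It depends only on the past of the
force and is statistically homogeneous \cite{ekms}. If $u=\partial_x\Phi$ and $f=\partial_xF$, then
for $s<t$ the potential $\Phi(x,t)$ is the minimum of the action
\be
\Phi(X(s),s)+\int_s^t\left[\tfrac12\dot X^2+F(X,t')\right]dt' \label{action}
\ee
over paths with $X(t)=x$, the force term being defined by integration by parts. The minimizer is
unique except at the countably many shock points. Minimizers obey $\ddot X=f(X,t')$ and extend to
the infinite past. Before the final time they satisfy $\dot X=u(X,t')$ and do not meet. A fluid
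particle has escaped the shocks as long as its path is a minimizer, and we then say that it
survives.

ii) The largest slope, $\Xi_t=\sup_{x<x'}[u(x',t)-u(x,t)]/(x'-x)$, has finite moments of all
orders \cite{bk}. In particular $u$ has bounded variation, and is almost surely differentiable at
any given point.

Let
\be
\Delta(r)=2[D(0)-D(r)]=\tfrac43U^2U' ,
\ee
and choose the unit of time so that $U'(0)=1$. We fix $\bar\rho<\Lambda$ and take
$0<\rho\le\bar\rho$. On $[0,\bar\rho]$ the function $U$ is smooth, and $U'$, $U/r$ and
$\Delta/r^2$ are bounded above and below by positive constants. In this section $C$ denotes
positive constants that depend only on $D$ and $\bar\rho$.

Take two particles $X_1<X_2$ that start at time $0$ with the velocities given by
$u_0=u(\cdot,0)$, and put $r=X_2-X_1$, $v=\dot r$. The accumulated force seen from the second
particle is
\be
M(y,t)=\int_0^t[f(X_2+y,s)-f(X_2,s)]\,ds .
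\ee
By homogeneity this martingale has deterministic covariations. It is therefore a Wiener field
independent of $u_0$. We have $dv=-M(-r,dt)$, with variance $\Delta(r)dt$, and the covariance of
$M(y,dt)$ with $dv$ is $g(r,y)dt$, where
\be
g(r,y)=\tfrac12[\Delta(r+y)-\Delta(r)-\Delta(y)] .
\ee
The joint law is unchanged if we first generate the diffusion $(r,v)$ and then set
\be
M(y,dt)=\frac{g(r,y)}{\Delta(r)}\,dv+N(y,dt),\qquad
N(y,dt)=\tilde M(y,dt)+\frac{g(r,y)}{\Delta(r)}\,\tilde M(-r,dt) , \label{split}
\ee
with $\tilde M$ an independent copy of $M$. Indeed, (\ref{split}) has the right covariations, and
it gives $M(-r,dt)=-dv$ because $g(r,-r)=-\Delta(r)$. The function $rg/\Delta$ is smooth up to
$r=0$, so the coefficients of $N$ are smooth there too. Seen from the first particle, with the
$y$ axis reversed, the force is $M(-r,t)-M(-r-y,t)$. It has the same decomposition, with
$-N(-r-y,dt)$ in place of $N(y,dt)$. Estimates written for one particle thus apply to both.

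The reduced system $(r,v)$ is exactly solvable while $v>0$. Given the final values $(\rho,\zeta)$,
define
\be
\mu=\frac{\xi}{U(\rho)},\qquad R=\mu U(r),\qquad V=\mu v,\qquad w=R^3,\qquad Y=V^{3/2} .
\label{scale}
\ee
The final values of $w$ and $Y$ both equal $\xi^3$, and
\be
\mu\ge\xi/C,\qquad r\le CR/\xi,\qquad dt=\frac{dR}{U'(r)V} . \label{dt}
\ee
We use $w$ as a clock, a standard device for integrated Brownian motion. Since
$dw=\frac94\mu^3\Delta\,v\,dt$, It\^o's formula gives
\be
dY=dB_w+\frac{dw}{6Y} ,
\ee
with $B$ a Brownian motion. Thus $Y$ is a Bessel process of dimension $4/3$, whatever the
correlator. With absorption at zero, its transition density over a time $s$ is \cite{ry}
\be
\frac{Y}{s}\left(\frac{Y_0}{Y}\right)^{1/3}e^{-(Y_0^2+Y^2)/2s}\,I_{1/3}(Y_0Y/s) .
\ee
Here and below the subscript $0$ on a variable marks its initial value. We put $Y=\xi^3$ and
$s=\xi^3-w_0$, and multiply by $dY/dv=\frac32\mu\xi$. The probability density of reaching $r=\rho$
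with $v=\zeta$, before $v$ vanishes, is then $\frac32\mu\,e^{-\xi^3/2}\,\Pi$, where
\be
\Pi(w_0,V_0)=\theta\,V_0^{1/2}I_{1/3}(\theta V_0^{3/2})
\exp\left[-\frac\theta2\left(w_0+\frac{V_0^3}{\xi^3}\right)\right],\qquad
\theta=\frac{1}{1-w_0/\xi^3} . \label{Pi}
\ee

To use this kernel we must choose an instant at which the pair leaves the turbulent background.
This is the crossover of ref.~\cite{md}. We make it exact by a last exit decomposition, with the
rate
\be
\kappa=\tfrac12\mu^2\Delta(r)\,V^{-4}\,{\bf 1}_{\{0<V\le1\}} .
\ee
Follow backwards the two minimizers that end with separation $\rho$ and velocity difference
$\zeta>0$. We claim that $\int\kappa\,dt$ diverges over the final interval on which $v>0$. If this
interval begins at a finite time $t_-$, then $r(t_-)>0$ and $v=O(|t-t_-|^{1/3})$, by the H\"older
continuity of the accumulated force, so $\kappa$ is not integrable. If the interval is infinite,
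the times with $V>1$ have finite measure, because $\int v\,dt\le\rho$. At all other times
$\kappa\ge\Delta/2v^2\ge1/(C\Xi_t^2)$, and the integral diverges because $\Xi_t$ is stationary and
finite. Hence, with the observation made at time $0$,
\be
\int_0^\infty dT\,\kappa(-T)\,e^{-\int_{-T}^0\kappa\,dt}\,
{\bf 1}_{\{v>0\ {\rm on}\ [-T,0]\}}=1 . \label{one}
\ee
This holds path by path, so it does not matter that $\mu$ depends on the final state.

We insert (\ref{one}) in the average of a test function of $(\rho,\zeta)$, integrated over the two
final positions, and shift $[-T,0]$ to $[0,T]$ by stationarity. Then we pass from final to initial
positions, as was done for decaying turbulence in ref.~\cite{bec}. On the surviving particles the
map from initial to final position is monotone and onto. It is also Lipschitz, since
$\dot r\le\Xi_tr$. The area formula therefore gives a factor $J_i\chi_i$ for each particle. Here
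$J_i$ is the value at time $T$ of the solution of
\be
\ddot J=\partial_xf(X_i,t)\,J,\qquad J(0)=1,\qquad \dot J(0)=u_0'(X_i(0)) ,
\ee
and $\chi_i$ is the indicator that the particle survives and that $J>0$ on $[0,T]$. The last
condition removes nothing: for almost every survivor $J\ge0$ on $[0,T]$ by monotonicity, and the
zeros of $J$ are simple.

By homogeneity we may put $X_2(0)=0$ and $X_1(0)=-r_0$. We write
$K_i=J_iU(r_0)/U(\rho)=J_iR_0/\xi$, and use $dT=d\rho/\zeta$ and
$\mu^3\Delta(r_0)dr_0=\frac43R_0^2dR_0$. For almost every $(\rho,\zeta)$ we obtain
\be
P(\zeta)=\frac{\xi}{U(\rho)}\,e^{-\xi^3/2}\,\Z ,\qquad
\Z=\int_0^\xi dR_0\,\langle\W\rangle , \label{rep}
\ee
\be
\W={\bf 1}_{\{0<V_0\le1\}}V_0^{-4}\,\Pi(w_0,V_0)\,e^{-\int_0^T\kappa\,dt}\,K_1K_2\,\chi_1\chi_2 .
\ee
The average is over the stationary field $u_0$, which fixes $V_0=\mu[u_0(0)-u_0(-r_0)]$, over the
bridge of $Y$ from $(w_0,Y_0)$ to $(\xi^3,\xi^3)$, and over $\tilde M$. We denote the last two
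averages by $\langle\cdot\rangle_b$. Eq.~(\ref{rep}) is exact. The rest of this section gives a
bound on $\W$ that allows us to take $\xi\to\infty$ under the integral.

We begin with the bridge. It satisfies
\be
dY=dB_w+\left[\frac{\frac12+\varphi_\nu(Y\xi^3/s)}{Y}-\frac Ys\right]dw,\qquad
s=\xi^3-w,\qquad \varphi_\nu(z)=\frac{zI_\nu'(z)}{I_\nu(z)} , \label{bridge}
\ee
with $\nu=1/3$. The equation $z\varphi_\nu'=z^2+\nu^2-\varphi_\nu^2$, with $\varphi_\nu(0)=\nu$,
shows that the drift increases with $\nu\ge0$. So $Y$ lies between the solutions with $\nu=0$ and
$\nu=1/2$. These are the moduli of Brownian bridges in two and three dimensions, with a random
final direction. The modulus of the linear part of such a bridge differs from $w$ by at most
$1+w_0$ when $Y_0\le1$. Consequently
\be
|Y-w|\le1+w_0+|\beta_2(w)|+|\beta_3(w)| , \label{compare}
\ee
where $\beta_2,\beta_3$ are Brownian bridges that vanish at $w_0$ and $\xi^3$. In particular
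$H=\sup_w(|Y-w|-w/2)$ obeys
\be
\Prob(H>j)\le Ce^{-(j-w_0)/C} . \label{H}
\ee
The lower comparison also gives, for any interval $[w_1,w_2]$ and any value of $Y(w_1)$,
\be
\left\langle\int_{w_1}^{w_2}Y^{-2/3}dw\right\rangle_b\le C(w_2-w_1)^{2/3} . \label{kato}
\ee
To see this, note that a gaussian variable $Z$ has
$\langle|Z|^{-2/3}\rangle\le C({\rm Var}\,Z)^{-1/3}$, and that the variance of a component of the
bridge is at least $\frac12\min(w-w_1,\xi^3-w)$.

Next we bound the kernel. From $I_{1/3}(z)\le Cz^{1/3}e^z$ we get
$\Pi\le C\theta^{4/3}e^{\theta(1-w_0/2)}$ for $V_0\le1$. Treating $w_0\ge8$ and $w_0<8$
separately, we find $\Pi\le Ce^{-w_0/4}$ for $\xi^3\ge16$. Furthermore,
$Ve^{-1/V}e^{-\int\kappa\,dt}$ is a bounded martingale as long as $0<V<1$. The paths that reach
$V=1$ therefore have total weight at most $V_0e^{1-1/V_0}$. Restarting them at that moment, we
conclude that
\be
\Pi\le Ce^{-w_0/4},\qquad
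\Pi\,\langle e^{-\int\kappa\,dt}\rangle_b\le Ce^{-1/V_0}e^{-w_0/4} . \label{Pibound}
\ee

It remains to bound the jacobians. Let $b=\Delta'/2\Delta=1/r+O(r)$, so that $b^2+b'$ is bounded.
Let $N'=\partial_yN(0,t)$ and $\tilde\eta=\dot J/J-bv$. While $J>0$, eq.~(\ref{split}) gives
\be
d\tilde\eta=-[\tilde\eta^2+2bv\tilde\eta+(b^2+b')v^2]\,dt+dN' , \label{riccati}
\ee
with $\tilde\eta_0\le C\Xi_0$ and $K\le C\exp\int_0^T\tilde\eta\,dt$. We linearize by means of
$-\tilde\eta^2\le a^2-2a\tilde\eta$, choosing $a(t)=1+\Xi_0/(1+\Xi_0t)$. This gives
\be
\tilde\eta(t)\le\E(0,t)\tilde\eta_0+\int_0^t\E(s,t)\,[(a^2+Cv^2)ds+dN'],\qquad
\E(s,t)=\frac{\Delta(r(s))}{\Delta(r(t))}\,e^{-2\int_s^ta} .
\ee
Since $r$ increases and $\dot a\ge-a^2$, we have $\E\le C$ and $\int_s^T\E(s,t)dt\le C/a(s)$.
Moreover $\int_0^tv^2ds=\int v\,dr\le C\xi^{-2}RV^*$, where $V^*$ is the running maximum of $V$.
Given $u_0$ and $Y$, the time integral of the noise term is gaussian, with variance at most $CT$.
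As $\int_0^Ta\,dt\le2T+\ln(1+\Xi_0)$, it follows that
\be
\langle(K\chi)^8\rangle_b\le C(1+\Xi_0)^C\langle e^S\rangle_b,\qquad
S=C\int_{w_0}^{\xi^3}\left(w^{-2/3}+\xi^{-2}w^{-1/3}V^*\right)Y^{-2/3}dw .
\ee
Suppose that $H\le j$, with $j\ge1$ an integer. For $w\ge4j$ we have $Y\ge w/4$ and
$V^*\le(2w)^{2/3}$, so this range contributes at most $C$ to $S$. For $w\le\min(4j,\xi^3)$ the
integrand is at most $qY^{-2/3}$, with the deterministic weight
\be
q=C(w^{-2/3}+\xi^{-2}j^{2/3}w^{-1/3}),\qquad
\int q^{3/2}dw\le C\left[\ln(1+j/w_0)+j\xi^{-3/2}\right] .
\ee
Divide this range into intervals of length $\epsilon q^{-3/2}$, with $q$ taken at the left end and
$\epsilon$ a small constant. On each of them $q$ varies by less than a factor $2$, so there are at
most $1+C\int q^{3/2}dw$ intervals. By (\ref{kato}), the mean of $2\int qY^{-2/3}dw$ over what
remains of an interval is at most $1/2$, from any starting state. Khasminskii's lemma \cite{khas}
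says that the mean of its exponential is then at most $2$. We multiply these bounds by the Markov
property, apply the Cauchy--Schwarz inequality on each unit range of $H$, and use (\ref{H}):
\be
\langle e^S\rangle_b\le C\sum_{j\ge1}\min\left(1,e^{-(j-w_0)/C}\right)(1+j/w_0)^C
e^{Cj\xi^{-3/2}}\le C(1+1/R_0)^Ce^{w_0/2}
\ee
for all large enough $\xi$.

We combine this with (\ref{Pibound}) through H\"older's inequality, with exponents $2,8,8,4$. The
powers of $1/R_0$ are harmless, since $V_0(1+1/R_0)\le C(1+\Xi_0)$ and $e^{-1/2V_0}$ absorbs any
power of $1/V_0$. Averaging over $u_0$ with the help of ii), we find for any event $E$ and all
large $\xi$
\be
\langle\W\,{\bf 1}_E\rangle\le C\,e^{-R_0^3/8}\,\Prob(E)^{1/4} . \label{dom}
\ee
The same bound holds for $\W/V_0$. In particular $\Z\le C$, which is already an upper bound on the
tail for every $\rho<\Lambda$.

\section{Shock Effects}

Shocks enter (\ref{rep}) through the factors $\chi_i$. To compare the path $X$ of a particle with
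a competitor $X+\gamma$, where $\gamma(T)=0$, we subtract their actions (\ref{action}) and use
$\ddot X=f$. The difference is
\be
\A(\gamma)=\Psi(\gamma(0))+\int_0^T\left[\tfrac12\dot\gamma^2dt+\hat M(\gamma,dt)\right],\qquad
\Psi(y)=\int_0^y[u_0(y')-u_0(0)]\,dy' . \label{A}
\ee
A hat denotes the primitive in $y$ that vanishes at $y=0$, and
\be
\int_0^t\hat M(\gamma,ds)=\hat M(\gamma(t),t)-\int_0^tM(\gamma,s)\,\dot\gamma\,ds . \label{parts}
\ee
The particle survives if and only if $\A(\gamma)\ge0$ for all $\gamma$.

The instanton is the straight line $Y=w$, that is, $v=\bar v\equiv\mu U(r)^2$. Put $v=\bar v$ and
$N=0$ in (\ref{A}), and regard $\gamma$ as a function of $r$ that vanishes near $r_0$. Then
$\A=\frac\mu2I(\gamma)$, with
\be
I(\gamma)=\int_0^\rho\left[U^2\gamma'^2+\frac{3\,G(r,\gamma)}{U}\right]dr,\qquad
G(r,y)=\int_0^yg(r,y')\,dy' .
\ee
This leads us to define
\be
\rho_c=\sup\{\rho\le\Lambda:\ I(\gamma)\ge0
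\text{ for all smooth $\gamma$ with compact support in }(0,\rho)\} . \label{rhoc}
\ee

Let us first locate $\rho_c$. We write $m_j=\sum_kD_kk^j$, so that $m_2=4/3$ in our units, and
$k_0^2=m_4/m_2$. We have
\be
G=\sum_k\frac{D_k}{k}\left[\sin kr\,(1-\cos ky)-(1-\cos kr)(ky-\sin ky)\right] .
\ee
Since $s-\sin s\le s^2/\pi$ for all real $s$, the bracket is at least $-(kr)^2(ky)^2/2\pi$ when
$kr\le\pi$. When $kr>\pi$ it is at least $-(\frac12+\frac2\pi)(ky)^2$, which implies the same
bound. Using $m_3\le k_0m_2$, we get
\be
G(r,y)\ge-\frac{2k_0}{3\pi}\,r^2y^2 . \label{G}
\ee
From $\Delta\ge m_2r^2-m_4r^4/12$ we have $U\ge\omega r$ on $(0,\rho)$, with
$\omega^3=1-k_0^2\rho^2/20$. Let $\|\gamma\|^2=\int U^2\gamma'^2dr$. If $\omega>0$, then
$\gamma(r)^2\le\|\gamma\|^2\omega^{-2}(1/r-1/\rho)$, and so
$I\ge\|\gamma\|^2(1-k_0\rho/\pi\omega^3)$. The last factor is positive for $k_0\rho\le2.3$. Hence
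\be
\rho_c\ge2.3/k_0 . \label{lower}
\ee
For the correlator $D_0e^{-x^2/L^2}$ with $\Lambda\gg L$ this gives $\rho_c>0.93L$.

For the same correlator $\rho_c/L$ stays bounded as $\Lambda\to\infty$. Indeed, take
$\gamma=\epsilon\rho\,\phi(s)$, with $s=r/\rho$ and $\phi\ge0$ a bump function on $(0,1)$. On the
line, $U^3/\rho\to\frac92D_0s$ and $G/\rho\to-D_0\epsilon\phi$ as $\rho/L\to\infty$. So
$\rho^{-5/3}I$ tends to a positive multiple of
$\int s^{-1/3}(\frac32s\epsilon^2\phi'^2-\epsilon\phi)ds$, which is negative for small $\epsilon$.
Thus $I<0$ at some fixed $\rho/L$, and by continuity this remains true for all large $\Lambda$.

Below $\rho_c$ the instanton is stable with a margin. More precisely, if $\bar\rho<\rho_c$, there
is a $\delta>0$ such that
\be
\int_{r_1}^{\bar\rho}\left[(1-\delta)U^2\gamma'^2+\frac{3G}{U}\right]dr\ge0
\qquad\text{whenever }0<r_1\le\delta\text{ and }\gamma(\bar\rho)=0 . \label{margin}
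\ee
To prove it, choose $\rho'$ between $\bar\rho$ and $\rho_c$, and consider the functions of finite
norm that vanish at $\rho'$. They satisfy $r\gamma^2\le C\|\gamma\|^2$ and Hardy's inequality
$\int\gamma^2dr\le C\|\gamma\|^2$. Also $r\gamma^2\to0$ as $r\to0$, so smooth functions of compact
support are dense. As $|g|\le Cr|y|$, the functional $I$ is continuous, and hence non-negative on
this whole space.

Suppose that $\gamma_j$ violates (\ref{margin}) with $\delta=1/j$. We take it constant below its
own $r_1$ and zero above $\bar\rho$. By (\ref{G}), for any small $s$ and all large $j$,
\be
(1-1/j-Cs)\|\gamma_j\|^2+\int_s^{\bar\rho}\frac{3G(r,\gamma_j)}{U}\,dr<0 . \label{viol}
\ee
Since $|G|\le C|y|$, the norms are bounded. A subsequence converges weakly, and locally uniformly,
to some $\gamma$. Letting $j\to\infty$ and then $s\to0$ gives $I(\gamma)\le0$. So $\gamma$
minimizes $I$ and solves $(U^2\gamma')'=3g(r,\gamma)/2U$. It vanishes on $(\bar\rho,\rho')$, and
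therefore everywhere. Now divide (\ref{viol}) by $\|\gamma_j\|^2$, and let $\tilde\gamma$ be a weak
limit of $\gamma_j/\|\gamma_j\|$. Using $3G=(U^2U')'y^2+O(y^3)$ and $\|\tilde\gamma\|\le1$, we
obtain
\be
0\ge1+\int_0^{\bar\rho}\frac{(U^2U')'}{U}\tilde\gamma^2dr
=1-\|\tilde\gamma\|^2+\int_0^{\bar\rho}(U\tilde\gamma'-U'\tilde\gamma)^2dr .
\ee
This requires $\|\tilde\gamma\|=1$ and $\tilde\gamma\propto U$, which contradicts
$\tilde\gamma(\bar\rho)=0$. So (\ref{margin}) holds.

We can now find the limit of $\Z$. Take any sequence with $\xi_n\to\infty$ and
$\rho_n\le\bar\rho<\rho_c$. By (\ref{dom}) it is enough to show, for almost every $R_0$, that
$\langle\W\rangle$ has a limit that does not depend on the sequence. We show the index $n$ only
where it is needed, and mark limits by $\infty$.

At fixed $R_0$ we have $r_0\to0$ and $V_0\to R_0\sigma$, where $\sigma=u_0'(0)$. The event
$\sigma\le0$ does not contribute in the limit, by the bound on $\W/V_0$. Neither does the event
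$R_0\sigma>1$, and $R_0\sigma=1$ has probability zero for almost every $R_0$. So let
$0<R_0\sigma<1$. We use the same $u_0$, $B$ and $\tilde M$ for all $n$. The drift in
(\ref{bridge}) converges locally uniformly, and thus $Y$ converges, almost surely and locally
uniformly, to the positive diffusion
\be
dY_\infty=dB_w+\frac{\frac12+\varphi_{1/3}(Y_\infty)}{Y_\infty}\,dw,\qquad
Y_\infty(w_0)=(R_0\sigma)^{3/2} . \label{Yinf}
\ee

Let $\Omega_n$ be the event that $|Y-w|\le A(1+w)^{3/5}$ for all $w$, and that
$|u_0(x+y)-u_0(x)-u_0'(x)y|\le|y|\,\varepsilon(|y|)$ for all $y$ at both points $x=0$ and
$x=-r_0$. By (\ref{compare}) and homogeneity, we can choose the constant $A$ and a function
$\varepsilon$, with $\varepsilon(0^+)=0$, so that $\Prob(\Omega_n)$ is as close to $1$ as we wish,
uniformly in $n$. By (\ref{dom}) we may restrict ourselves to $\Omega_n$. We fix a realization and
argue along the $n$ for which $\Omega_n$ occurs. In this argument $C$ may depend on the realization
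and on $R_0$, but not on $n$. The bound on $Y-w$ and the convergence to a positive limit give
\be
R^2/C\le V\le CR^2,\qquad |V-R^2|\le CR^{4/5},\qquad T-t\le C/R(t) . \label{typical}
\ee
The limiting process obeys the same bounds almost surely. From (\ref{dt}),
$T\to T_\infty=\int_{R_0}^\infty dR/V_\infty<\infty$, and $R(t)$, $V(t)$ converge uniformly on
$[0,t_1]$ for each $t_1<T_\infty$, with $\dot R_\infty=V_\infty$. The kernel $\Pi$ converges, and
so does $\int\kappa\,dt=\frac29\int Y^{-10/3}{\bf 1}_{\{Y\le1\}}dw$.

The residual noise converges to
\be
N_\infty(y,t)=\tilde M(y,t)-\tfrac38\Delta'(y)\,\partial_y\tilde M(0,t) .
\ee
Indeed, given $u_0$ and $B$, the quadratic variation of $N-N_\infty$ in any Sobolev norm is at most
$C\int r^2dt\le C/\xi$. By Doob's inequality $N-N_\infty\to0$ in probability, in the $C^1$ norm
and uniformly on $[0,T]$. Passing to a subsequence, which is enough for our purpose, we may assume
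that this holds almost surely. Integrating (\ref{split}) by parts, we find in the same norm, on
each $[0,t_1]$,
\be
M\to M_\infty=\tfrac38\Delta'(y)\int_0^t\frac{dV_\infty}{R_\infty}+N_\infty . \label{Minf}
\ee
For the first particle, $u_0'(-r_0)\to\sigma$ on $\Omega_n$, and the limits of $\Psi$ and $M$ are
the mirror images of those of the second.

The jacobians tend to their instanton values. Let $h=U'/U-b=-U''/2U'$, which is bounded, and
$\eta=\tilde\eta-h\bar v$. Eq.~(\ref{riccati}) becomes
\be
d\eta=\left\{-\eta^2-2\left[\dot U/U+h(\bar v-v)\right]\eta+\Sigma\right\}dt+dN',\qquad
\Sigma=(\bar v-v)\left[(b^2+b')v-h^2\bar v\right],
\ee
and $\ln K=\int_0^T[\eta+h(\bar v-v)]dt$. By (\ref{dt}) and (\ref{typical}),
\be
\int_0^T|\bar v-v|\,dt\le C/\xi,\qquad \int_0^T|\Sigma|\,dt\le C\xi^{-1/5} .
\ee
Also $\eta_0\to0$, and $N'\to0$ uniformly because $\partial_yN_\infty(0,t)=0$. The propagator of
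the linear part is bounded, with bounded variation. So on any initial time interval
$\sup|\eta|\le o(1)+C\sup\eta^2$, and by continuity $\eta\to0$ uniformly. Hence $J>0$ on $[0,T]$
for large $n$, and
\be
K_1,K_2\to1 .
\ee

Only the indicators are left. We first show that a competitor gains nothing in the last stage of
the motion. Let $\A^t$ be the part of (\ref{A}) that comes from $[0,t]$, including $\Psi$, and let
$e_t^2=\int_t^T\dot\gamma^2ds$. With $\Gamma=G/\Delta$, eq.~(\ref{split}) gives
\be
\A-\A^t=\tfrac12e_t^2+\int_t^T\Gamma(r,\gamma)\,d\bar v
+\int_t^T\Gamma(r,\gamma)\,d(v-\bar v)+\int_t^T\hat N(\gamma,ds) .
\ee
Fix $t<T_\infty$, so that $r(t)\to0$. By (\ref{margin}), the first integral is at least
$-\frac12(1-\delta)\int_t^T(\bar v/v)\dot\gamma^2ds$, where $\bar v/v=1+O(R^{-6/5})$. In the other
two we integrate by parts, using
\be
|\Gamma|\le\frac{Cy^2}{r},\quad |\partial_y\Gamma|\le\frac{C|y|}{r},\quad
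|\partial_r\Gamma|\le\frac{Cy^2}{r^2},\quad |v-\bar v|\le Cr,\quad |N|\le C|y| .
\ee
They are bounded in modulus by $C[\gamma(t)^2+\int|\gamma\dot\gamma|ds+\int\gamma^2dR/R]$. This is
at most $Ce_t^2/R(t)$, because $\gamma(s)^2\le(T-s)e_t^2\le Ce_t^2/R(s)$. There is therefore a
$t_1<T_\infty$ such that, for each $t\in[t_1,T_\infty)$ and all large $n$,
\be
\A(\gamma)\ge\A^t(\gamma)+\tfrac14\delta\,e_t^2 . \label{last}
\ee
Since $M$ is bounded on $[0,t_1]$, eqs.~(\ref{parts}) and (\ref{last}) also imply
\be
\A(\gamma)\ge\tfrac14\delta\,e_0^2-Ce_0 . \label{coer}
\ee

Let $\A_\infty$ be the functional (\ref{A}) built from $M_\infty$ and $T_\infty$. Its instanton
term is $\frac34\int\Delta(\gamma)dR_\infty$. This is non-negative, and its part after time $t$ is
at most $C\int\gamma^2(T_\infty-s)^{-2}ds\le Ce_t^2$, by Hardy's inequality. The other terms are
estimated as above. So $\A_\infty=\lim_{t\to T_\infty}\A_\infty^t$ exists on paths with
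$e_0<\infty$ and $\gamma(T_\infty)=0$. It satisfies (\ref{last}), (\ref{coer}) and
$|\A_\infty-\A_\infty^t|\le Ce_t^2$.

Small competitors gain nothing either: there is no sequence $\gamma_n\to0$, uniformly, with
$\A_n(\gamma_n)<0$. Suppose there were one, and let $\tilde\gamma$ be a weak limit of
$\gamma_n/e_0(\gamma_n)$. Divide (\ref{last}), taken at $t_1$, by $e_0^2$. By (\ref{parts}),
(\ref{Minf}) and the definition of $\Omega_n$, the terms in $\Psi$ and $M$ converge to their
quadratic approximations. Using $\dot R_\infty=V_\infty$ and $V_\infty(0)=R_0\sigma$, we get
\be
0\ge\sigma\tilde\gamma(0)^2+\int_0^{t_1}\left[\dot{\tilde\gamma}^2dt
+\tilde\gamma^2\frac{dV_\infty}{R_\infty}\right]
=\int_0^{t_1}\left(\dot{\tilde\gamma}-\frac{V_\infty}{R_\infty}\tilde\gamma\right)^2dt
+\left.\frac{V_\infty}{R_\infty}\tilde\gamma^2\right|_{t_1} .
\ee
As $V_\infty>0$, this forces $\tilde\gamma=0$ on $[0,t_1]$. The terms in $\Psi$ and $M$ on
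$[0,t_1]$ are then $o(e_0^2)$, and (\ref{last}) gives $\A_n(\gamma_n)>0$, a contradiction. The
same proof works with $\A_\infty$ in place of $\A_n$.

Two cases can now be decided.

a) Suppose that $\A_\infty(\gamma)<0$ for some $\gamma$. After a time $t$ close to $T_\infty$,
replace $\gamma$ by a linear function that reaches zero halfway to $T_\infty$, and by zero
afterwards. This changes $\A_\infty$ by at most $Ce_t^2$, which tends to zero. For the modified
path $\A_n\to\A_\infty<0$ by (\ref{Minf}). So $\chi_1=\chi_2=0$ for large $n$.

b) Suppose that $\A_\infty(\gamma)>0$ for all $\gamma\ne0$. If $\A_n(\gamma_n)<0$ along a
subsequence, then by (\ref{coer}) the $\gamma_n$, extended by zero, have a weak and uniform limit
point $\gamma$, with $\gamma(T_\infty)=0$. By (\ref{last}) and lower semicontinuity,
$\A_\infty^t(\gamma)\le0$ for all $t\in[t_1,T_\infty)$. Thus $\gamma=0$, which was excluded above.
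So $\chi_1=\chi_2=1$ for large $n$.

We claim that one of these cases occurs almost surely, and that b) has positive probability for
every $u_0$ and $Y_\infty$. Both claims follow by varying a single gaussian coordinate. Let
$\psi(y)=(1-\cos k_1y)^2$. Its derivative is a combination of $\sin k_1y$ and $\sin2k_1y$, and both
modes are forced. On $[0,T_\infty]$ we may therefore write $\tilde M=\tilde M^\perp+z\,t\,\psi'(y)$,
where $z$ is a non-degenerate gaussian variable independent of $\tilde M^\perp$. Since
$\psi''(0)=0$,
\be
\A_\infty(\gamma)=\A_\infty^\perp(\gamma)+z\int_0^{T_\infty}\psi(\gamma)\,dt .
\ee
The integral is positive unless $\gamma=0$. Hence there is a threshold $z_c$, independent of $z$,
such that a) holds for $z<z_c$ and b) holds for $z>z_c$. If $z_c=+\infty$, there are paths with
$\A_\infty^\perp(\gamma_j)+j\int\psi(\gamma_j)dt<0$ for every $j$. By (\ref{coer}) their energies
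are bounded and $\int\psi(\gamma_j)dt\to0$. So $\gamma_j\to0$ uniformly with
$\A_\infty^\perp(\gamma_j)<0$, which is impossible. Therefore $z_c<+\infty$, and the claims follow.

Putting the limits together, $\Z$ tends to
\be
\mathcal{C}=\int_0^\infty dR_0\,e^{-R_0^3/2}\left\langle{\bf 1}_{\{0<V_0<1\}}
V_0^{-7/2}I_{1/3}(V_0^{3/2})
\exp\left[-\frac29\int_{Y_\infty\le1}Y_\infty^{-10/3}dw\right]{\bf 1}_{\{z>z_c\}}\right\rangle ,
\label{C}
\ee
where now $V_0=R_0\sigma$. The separation $\rho$ does not appear in this expression. It is finite
by (\ref{dom}). It is positive because $\sigma>0$ with positive probability: otherwise $u$ would be
periodic and non-increasing, hence identically zero, which the force does not allow.

Eq.~(\ref{rep}) was derived for almost every $\rho$. The bounds just obtained are uniform in
$\rho$, and the law of $\zeta$ is weakly continuous in $\rho$, so they extend to every $\rho$. We
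have proved that, for each $\bar\rho<\rho_c$,
\be
\boxed{\;P(\zeta)=[\mathcal{C}+o(1)]\,\frac{\zeta}{U(\rho)^2}
\exp\left[-\frac{\zeta^3}{2U(\rho)^3}\right],\qquad 0<\mathcal{C}<\infty ,\;} \label{main}
\ee
as $\zeta/U(\rho)\to\infty$, uniformly in $0<\rho\le\bar\rho$.

The threshold cannot be raised. Let $\rho_c<\rho<\Lambda$, and fix a smooth $\gamma(r)$ of compact
support in $(0,\rho)$ with $I(\gamma)<0$. Constants are again deterministic, and $\epsilon$ is
small. By (\ref{dom}), the range $R_0>\epsilon\xi$ contributes at most $Ce^{-\epsilon^3\xi^3/8}$
to $\Z$. For $R_0\le\epsilon\xi$, the point $r_0$ lies below the support of $\gamma$. By
(\ref{compare}), $|Y-w|\le\epsilon\xi^3$ for all $w$, except with probability
$Ce^{-\epsilon^2\xi^3/C}$. On the support of $\gamma$ we then have $v=\bar v[1+O(\epsilon)]$, and
this support is crossed in a time at most $C/\xi$. During that time $N$ changes by less than
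$\epsilon\xi$, uniformly in $y$, with an exception of the same order. Outside the two exceptional
events,
\be
\A(\gamma)=\int\left[\tfrac12\gamma'^2-\frac{d}{dr}\Gamma(r,\gamma(r))\right]v\,dr
+O(\epsilon\xi)=\frac\mu2\,[I(\gamma)+O(\epsilon)]<0 ,
\ee
so that $\W=0$. We apply (\ref{dom}) to the exceptional events. All these estimates are locally
uniform in $\rho$. Thus for every $\rho_c<\rho<\Lambda$ there is an $\alpha>0$ such that, for all
large $\zeta$,
\be
P(\zeta)\le\exp\left[-(1+\alpha)\,\frac{\zeta^3}{2U(\rho)^3}\right] . \label{above}
\ee

\section{Conclusions}

We have obtained the right tail of the velocity difference pdf at finite separation, with its
prefactor, and the range of separations in which it holds. The power law correction has exponent
$c=1$ for every correlator in our class. This replaces the value $224/45$ of the truncated theory
\cite{md} and settles, for the periodic problem, the questions raised there about its sign and
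model dependence. In terms of the generating function, Laplace's method turns (\ref{main}) into
\be
\langle e^{\lambda\zeta}\rangle\sim\mathcal{C}\sqrt{2\pi/3}\;s^{1/4}\exp(s^{3/2}),\qquad
s=\tfrac23\lambda U(\rho)\to\infty .
\ee
Since (\ref{main}) is uniform, we may also let $\rho\to0$. This proves the gradient law of
refs.~\cite{gotoh,eve}, with a non-zero amplitude, and shows that the same amplitude governs all
separations below $\rho_c$.

For the correlator $D_0e^{-x^2/L^2}$, up to terms exponentially small in $\Lambda/L$,
\be
\frac{\zeta^3}{2U^3}=\frac{\zeta^3}{9D_0\left[\rho-\frac{\sqrt\pi}{2}L\,{\rm erf}(\rho/L)\right]}
=\frac{L^2\zeta^3}{3D_0\rho^3}\left[1+\frac{3\rho^2}{10L^2}+\dots\right] .
\ee
The rescaled gradient pdf therefore overestimates $P(\zeta)$ by an exponentially large factor once
$\xi\gg(L/\rho)^{2/3}$, however small $\rho$ is. For this correlator $\rho_c$ is of the order of
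$L$. Beyond it shocks change the leading exponential of the right tail, so their role is not
confined to the left one.

Some problems remain. The constant (\ref{C}) involves the stationary field, and we have not
evaluated it in closed form. Above $\rho_c$ we have only the upper bound (\ref{above}), and the
true rate is unknown, as is the behaviour at $\rho_c$ itself. Finally, the viscosity was sent to
zero first and the period was kept finite. The tail at fixed viscosity, and the dependence of
$\mathcal{C}$ on $\Lambda$, require separate study.

\begin{thebibliography}{99}
\bibitem{polyakov} A. M. Polyakov, Phys. Rev. E {\bf 52}, 6183 (1995).
\bibitem{gura} V. Gurarie and A. Migdal, Phys. Rev. E {\bf 54}, 4908 (1996).
\bibitem{boldyrev} S. A. Boldyrev, Phys. Rev. E {\bf 55}, 6907 (1997).
\bibitem{bouchaud} J.-P. Bouchaud and M. M\'ezard, Phys. Rev. E {\bf 54}, 5116 (1996).
\bibitem{md} L. Moriconi and G. S. Dias, ``Phase space reduction and the instanton crossover in
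(1+1)-dimensional turbulence'', arXiv preprint (September 2000).
\bibitem{gotoh} T. Gotoh and R. H. Kraichnan, Phys. Fluids {\bf 10}, 2859 (1998).
\bibitem{eve} W. E and E. Vanden Eijnden, Phys. Rev. Lett. {\bf 83}, 2572 (1999);
Commun. Pure Appl. Math. {\bf 53}, 852 (2000).
\bibitem{apol} G. B. Apolin\'ario, L. Moriconi and R. M. Pereira, Phys. Rev. E {\bf 99}, 033104
(2019).
\bibitem{schorlepp} T. Schorlepp, T. Grafke and R. Grauer, J. Phys. A {\bf 54}, 235003 (2021).
\bibitem{ekms} W. E, K. Khanin, A. Mazel and Ya. Sinai, Ann. Math. {\bf 151}, 877 (2000).
\bibitem{bk} A. Boritchev and S. Kuksin, {\it One-Dimensional Turbulence and the Stochastic
Burgers Equation}, Mathematical Surveys and Monographs 255 (AMS, Providence, 2021).
\bibitem{ry} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed.
(Springer, Berlin, 1999), chap.~XI; A. N. Borodin and P. Salminen, {\it Handbook of Brownian
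Motion}, 2nd ed. (Birkh\"auser, Basel, 2002), appendix 1.
\bibitem{bec} J. Bec and U. Frisch, Phys. Rev. E {\bf 61}, 1395 (2000).
\bibitem{khas} R. Z. Khasminskii, Theory Probab. Appl. {\bf 4}, 309 (1959).
\end{thebibliography}
\end{document}
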